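# Shadowing of Stochastic Variational Integrators

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how long the output of a stochastic variational integrator (SVI) stays close to a true solution driven by the same Wiener path. For mechanical systems on $\mathbb R^n$ whose noise satisfies a convexity condition, a computed trajectory with error $\Delta$ per unit time is shadowed within $\sqrt\Delta$ for a time of almost $\Delta^{-1/2}$. This is the square-root law conjectured by Grebogi, Hammel, Yorke and Sauer for Hamiltonian maps. It is obtained here in a stochastic setting, in every dimension and without a hyperbolicity hypothesis. Under a stronger condition on the noise the law is shown to be sharp. With step size $h$ and horizon $h^{-\alpha}$, the distance to the nearest true solution is $h^{1-3\alpha/2+o(1)}$ if $\alpha<2/5$, and exceeds every positive power of $h$ if $\alpha>2/5$. The results are applied to Langevin-type equations for coupled rotors.

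## 1 Introduction

Stochastic Hamiltonian systems go back to Bismut [1981], and symplectic integrators for them to Milstein et al. [2002]. Bou-Rabee and Owhadi [2009] derived such integrators from a discrete stochastic action, with long-time simulation as the aim. The long-time theory that followed concerns statistics, such as invariant measures [Bou-Rabee and Owhadi, 2010; Leimkuhler et al., 2016] and the distribution of the energy error [Chen et al., 2025]. For an individual trajectory the general tool is the mean-square error bound, whose factor $e^{CT}$ makes it void after a time of order $\log(1/h)$. This paper asks what a computed trajectory means after that time.

**Shadowing.** A computed trajectory is *shadowed* if some exact trajectory, possibly with different initial data, stays close to it. Uniformly hyperbolic systems have this property for all time [Bowen, 1975], but mechanical systems are seldom uniformly hyperbolic.

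On numerical evidence, Hammel et al. [1987] and Grebogi et al. [1990] conjectured a finite-time substitute for typical chaotic planar maps, dissipative and Hamiltonian respectively. An orbit computed with one-step error $\Delta$ should be shadowed within $\sqrt\Delta$ for about $\Delta^{-1/2}$ steps. In higher dimensions shadowing can fail much sooner [Dawson et al., 1994].

The rigorous results closest to this conjecture are of three kinds:

- There are a posteriori criteria, which must be verified orbit by orbit [Sauer and Yorke, 1991; Chow and Palmer, 1992].
- There are shadowing lemmas for random maps that assume hyperbolicity [Chow and Van Vleck, 1992], and estimates for linear skew products [Tikhomirov, 2015b].
- Tikhomirov [2015a] proved that a law with better exponents, valid for all pseudo-orbits, forces structural stability.

Tupper [2008] discusses why the question matters for molecular dynamics. We know of no earlier proof of the square-root law for a class of non-uniformly hyperbolic Hamiltonian systems.

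**Main Results.** We consider the stochastic variational Euler integrator on $\mathbb R^n$. We also allow friction and errors in the computed force. The potential is an arbitrary smooth function that is bounded with all its derivatives, and the noise may have any fixed positive amplitude.

- For *convex* noise (Definition 2.2), suppose that $T^2\Delta\le h^\varepsilon$. With probability tending to one, the computed trajectory on $[0,T]$ is shadowed within $h^{-\varepsilon/4}T\Delta\le\sqrt\Delta$. The shadow is driven by the same Wiener path and has the same endpoints in configuration space (Theorem 4.1).
- Without friction, momenta grow like $\sqrt T$ and $\Delta=h\sqrt T$. The shadowing time is then at least $h^{-2/5+o(1)}$. For *free* noise this exponent is exact, and so is the exponent of the shadowing distance (Theorem 5.1).
- For every $\alpha<1/2$, sufficiently weak positive friction gives shadowing up to time $h^{-\alpha}$.

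The mechanism is variational. The second variation of the discrete action is a random Schrödinger operator in the time variable. Part of the noise acts on this operator without moving the trajectory. That randomness keeps the inverse of the operator of size about $T$, so Newton's method converges when $T^2\Delta\ll1$. Beyond this time a nearly singular second variation appears, and it produces a fold across which no shadow exists.

Several ideas are borrowed. The link between the second variation and hyperbolicity is due to Aubry et al. [1992], and the splitting of the noise to Elworthy et al. [1999]. Averaging over a monotone parameter and taking fractional moments come from Wegner [1981] and Aizenman and Molchanov [1993]; see Hamza et al. [2009] and Gorodetski and Kleptsyn [2024] for localization in one dimension. Rare barriers were used on strips by Bourgain [2013]. The estimates needed here must be uniform in $h$ and are proved from scratch.

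The results do not cover additive noise or curved configuration spaces, and the deterministic conjecture is not settled here. No claim is made that non-symplectic schemes shadow for a shorter time.

**Organization of the Paper.** §2 defines the integrator and estimates its error over unit time. §3 bounds the Green matrix of the linearized scheme. Shadowing is proved in §4 and its breakdown in §5. §6 treats coupled rotors.

## 2 Stochastic Flows and Their Discretization

Let $U:\mathbb R^n\to[0,\infty)$ and $\gamma:\mathbb R^n\to\mathbb R^m$ be smooth and bounded, with all derivatives bounded. Let $W$ be an $m$-dimensional Wiener process. For a fixed friction $c\in[0,1]$ consider

$$dq=p\,dt,\qquad dp=-\nabla U(q)\,dt-cp\,dt+D\gamma(q)^TdW. \tag{2.1}$$

The Itô and Stratonovich readings agree. For $c=0$ these are the equations for critical points of $\int(\frac12|\dot q|^2-U)\,dt+\gamma\circ dW$.

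Equation (2.1) generates a stochastic flow of smooth diffeomorphisms $\varphi_{t,t'}$, from time $t'$ to time $t$. For each derivative of positive order, the supremum over $t\in[t',t'+1]$ has moments of all orders, bounded uniformly in the starting point [Kunita, 1990, Ch. 4]. An **exact trajectory** is a curve $t\mapsto\varphi_{t,0}(y)$, where $y$ may depend on the whole path of $W$.

**Definition 2.1 (SVI).** Let $1/h$ be an integer. Put $t_k=kh$, $\bar t_k=t_k+h/2$ and $B_k=W(t_{k+1})-W(t_k)$. The **computed trajectory** $x=(q^h,p^h)$ starts at a fixed point and obeys $\dot q=p$, $\dot p=-cp$, except that at time $\bar t_k$ its momentum jumps by

$$F_k=-h\nabla U(Q_k)+D\gamma(Q_k)^TB_k+hf_k,\qquad Q_k=q^h(\bar t_k). \tag{2.2}$$

The **force error** $f_k$ is any measurable function of $x(t_0),\dots,x(t_k)$ with $|f_k|\le\delta$.

For $c=\delta=0$ one has $Q_{k+1}-2Q_k+Q_{k-1}=hF_k$. This is the stochastic variational Euler method of Bou-Rabee and Owhadi [2009], with positions reported halfway between kicks. The error per unit time on $[0,T]$ will be measured by

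$$\Delta=\delta+h\sqrt T\quad(c=0),\qquad \Delta=\delta+h\quad(c>0).$$

**Definition 2.2 (Noise Conditions).** The noise is **convex** if there are $\beta>0$ and a measurable field of unit vectors $\nu(q)\in\mathbb R^m$ such that

$$\sum_i\nu_i(q)\nabla\gamma_i(q)=0,\qquad S(q):=\sum_i\nu_i(q)D^2\gamma_i(q)\ge\beta I.$$

It is **free** if the map $\xi\mapsto\big(D^r(\xi\cdot\gamma)(q)\big)_{r=1,2,3}$, from $\mathbb R^m$ to triples of symmetric tensors, has a right inverse bounded uniformly in $q$.

Free noise is convex. Examples of both kinds are given in §6.

**Unit Blocks.** Throughout, $h\to0$, $\Lambda=\log(1/h)$, and $T$ is an integer with $T\le h^{-1/2}$ and $T\delta\le1$, except where a longer horizon is mentioned explicitly. Constants $C$ do not depend on $h$, $T$ or $\delta$.

*Block $j$* is the interval $[j,j+1]$, and $I_j=\{k:j\le t_k<j+1\}$. Write $x_j=x(j)$ and $\Phi_j=\varphi_{j+1,j}$. Let $\Psi_j$ be the numerical map across block $j$, with the $f_k$ frozen at their actual values, and put $e_j=\Phi_j(x_j)-x_{j+1}$.

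Linearizing the scheme gives the **discrete Jacobi equation**

$$\dot u=\pi,\qquad \dot\pi=-c\pi+\sum_kV_k\,u\,\delta_{\bar t_k},\qquad V_k=-hD^2U(Q_k)+D^2(B_k\cdot\gamma)(Q_k), \tag{2.3}$$

where $\delta_{\bar t_k}$ is a Dirac mass. Its propagator is $A(t,t')$, and $A_j:=A(j+1,j)=D\Psi_j(x_j)$.

The vectors $\zeta_k=\int_{t_k}^{t_{k+1}}(t-\bar t_k)\,dW$ are independent $N(0,h^3I/12)$, and they are independent of all the increments $B_k$. Set

$$e_j^*=\sum_{k\in I_j}A(j+1,\bar t_k)(0,\chi_k),\qquad \chi_k=D^2(\zeta_k\cdot\gamma)(Q_k)\,p^h(t_k).$$

**Lemma 2.3 (Local Errors).** *There are numbers $R=h^{-o(1)}$, with $R\ge\exp(\Lambda^{3/4})$, and events $\Omega_0$ of probability tending to one, on which the following hold for all $j<T$.*

*(a) $|\varphi_{t_k,j}(x_j)-x(t_k)|\le R\Delta$ for $t_k\in[j,j+1]$, and $\|D^r\Phi_j(x_j)-D^r\Psi_j(x_j)\|\le R\Delta$ for $r=1,2$.*

*(b) $\|D^r\varphi_{t,j}(y)\|\le R$ for $r=1,2,3$, $t\in[j,j+1]$ and $|y-x_j|\le1$.*

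*(c) If $c=\delta=0$, then $|e_j-e_j^*|\le Rh$.*

*Proof.* Condition on the past at time $j$ and restart time at $0$. Put $\bar p=1+|p^h(j)|$, and let $O_r$ denote a bound in the conditional $L^r$ norm, for any $r<\infty$.

Write $\Gamma(q)\,dZ=-\nabla U\,dt+D\gamma^TdW$ with $Z=(t,W)$. Let $e^{t\mathsf L}$ be the damped free flow and $\iota\chi=(0,\chi)$. At grid times the exact solution $X=(q,p)$ from $x_j$ and the computed solution satisfy

$$X(t)=e^{t\mathsf L}x_j+\int_0^te^{(t-t')\mathsf L}\iota\,\Gamma(q(t'))\,dZ,\qquad x(t)=e^{t\mathsf L}x_j+\sum_{t_k<t}e^{(t-\bar t_k)\mathsf L}\iota F_k .$$

Replacing $t'$ by $\bar t_k$ in the exponential costs $O_r(h)$. Let $D_k=X(t_k)-x(t_k)$. In the $k$th step, $|q(t')-Q_k|\le C|D_k|+O_r(h\bar p)$. The Burkholder–Davis–Gundy and Gronwall inequalities give

$$\max_k|D_k|=O_r(h\bar p+\delta). \tag{2.4}$$

The first and second derivatives with respect to the initial point satisfy the differentiated equations, which are linear in the highest derivative. Their moments are bounded independently of $x_j$, and their position components change by $O_r(h)$ in one step. The same argument, with Hölder's inequality, bounds the differences of these derivatives by $O_r(h\bar p+\delta)$.

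Suppose $c=\delta=0$, and put $\bar D_k=D_k^q+\frac h2D_k^p$. In the $k$th step,

$$q(t')-Q_k=\bar D_k+(t'-\bar t_k)\,p^h(t_k)+O_r(h^{3/2}+h^2\bar p).$$

Expand $\Gamma$ to first order at $Q_k$. Since $t'-\bar t_k$ has zero mean over the step,

$$D_l=\sum_{k<l}e^{(t_l-\bar t_k)\mathsf L}\iota\,(V_k\bar D_k+\chi_k)+O_r(h+h^2\bar p^2),$$

with an adapted remainder. Without the remainder, this linear equation has final value $e_j^*$. Gronwall's inequality gives $e_j-e_j^*=O_r(h+h^2\bar p^2)$.

It remains to bound the moments of $\bar p$. If $c>0$, they are bounded because $p^h(t)=e^{-ct}p^h(0)+\sum_{\bar t_k<t} e^{-c(t-\bar t_k)}F_k$.

If $c=0$, use the Lipschitz function $g_a=(a+|p|^2+2U)^{1/2}$, where $a\ge1$. Along (2.1), with $|D\gamma|$ the Frobenius norm,

$$dg_a=\frac{p\cdot D\gamma^TdW}{g_a}+\mathcal D_a\,dt,\qquad \frac{a|D\gamma|^2}{2g_a^3}\le\mathcal D_a=\frac{|D\gamma|^2g_a^2-|D\gamma\,p|^2}{2g_a^3}\le\frac C{\sqrt a}. \tag{2.5}$$

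Take $a=T$ and sum over blocks, using (2.4). The number $Y=\max_{j\le T}\|g_T(x_j)\|_{L^r}$ satisfies $Y\le C\sqrt T+CT(hY+\delta)$. Hence $Y\le C\sqrt T$.

The quantities in (a) and (c), divided by $\Delta$ and $h$ respectively, therefore have bounded moments of all orders. So do the suprema in (b), by the flow estimates and Sobolev embedding on the unit ball. Markov's inequality and a union bound prove the assertions with $R=h^{-\varepsilon}$ for each fixed $\varepsilon>0$. Now let $\varepsilon$ tend to zero sufficiently slowly. ∎

From here on, $X\lesssim Y$ means $X\le R^CY$. Powers of $\Lambda$ and factors $e^{C\Lambda^{2/3}}$ are $\lesssim1$.

**Lemma 2.4 (Growth of Momenta).** *Suppose that the noise is free, $c=\delta=0$, and $T=\lfloor h^{-\alpha}\rfloor$ with $0<\alpha\le1/2$. Then*

$$\sum_{j<T}\mathbb P\Big(\min_{k\in I_j}|p^h(t_k)|\le\sqrt T/R\Big)\le CT/R .$$

*Proof.* Let $a=T/R^2$. If $|p^h(j)|\le2\sqrt a$, then with conditional probability at least $1/2$ the exact momentum stays below $3\sqrt a$ for unit time. Since $|D\gamma|$ is bounded below, (2.4) and (2.5) give

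$$\mathbb Eg_a(x_{j+1})-\mathbb Eg_a(x_j)\ge C^{-1}a^{-1/2}\,\mathbb P\big(|p^h(j)|\le2\sqrt a\big)-Ch\sqrt T .$$

Summing yields $\sum_j\mathbb P(|p^h(j)|\le2\sqrt a)\le C\sqrt{aT}=CT/R$. Within one block, $p^h$ moves by more than $\sqrt a$ with probability at most $C/a$, and $T/a=R^2\le T/R$. ∎

## 3 The Discrete Jacobi Equation

Let $\omega((u,\pi),(u',\pi'))=u\cdot\pi'-\pi\cdot u'$ be the symplectic form. For Lagrangian planes define

$$\angle(E,E')=\min\{\operatorname{dist}(v,E'):v\in E,\ |v|=1\}.$$

This quantity is symmetric in $E$ and $E'$. The projection onto $E$ along $E'$ has norm at most $1/\angle(E,E')$.

**Definition 3.1 (Green Matrix).** Fix integers $0\le j_0<j_1\le T$ and let $\mathcal V=\{u=0\}$. Put $E_j^-=A(j,j_0)\mathcal V$ and $E_j^+=A(j,j_1)\mathcal V$. If these planes are transverse, let $\Pi_j^\pm$ be the associated projections and set

$$G(i,j)=A(i,j)\Pi_j^+\quad(i\ge j),\qquad G(i,j)=-A(i,j)\Pi_j^-\quad(i<j).$$

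Let $(w_j)$ be any sequence, with **residuals** $z_j=w_j-A_{j-1}w_{j-1}$. Propagating $\Pi^+w$ forward and $\Pi^-w$ backward gives

$$w_i=A(i,j_0)\Pi^+_{j_0}w_{j_0}+\sum_{j_0<j\le j_1}G(i,j)z_j+A(i,j_1)\Pi^-_{j_1}w_{j_1}. \tag{3.1}$$

Conversely, for any $z$, the middle sum has residuals $z$ and takes values in $\mathcal V$ at both ends.

**A Single Block.** The next lemma is deterministic. We write $\sigma_n(M)$ for the $n$th largest singular value of $M$.

**Lemma 3.2 (Transversality and Barriers).** *Let $P$ be a symmetric-matrix function of bounded variation on $[0,1]$, with $P(0)=0$ and $\sup|P|\le b$, where $1\le b\le\Lambda^{2/3}$. Let $\beta I\le S_k\le CI$. Denote by $A^\lambda$ the time-one propagator of*

$$\dot u=\pi,\qquad d\pi=\Big(dP+\lambda h\sum_kS_k\delta_{\bar t_k}\Big)u .$$

*For small $h$ the following hold.*

*(i) If $|\lambda|\le b$, then $\|(A^\lambda)^{\pm1}\|\le e^{Cb}$. Every solution with unit initial data satisfies $h\sum_k|u(\bar t_k)|^2\ge e^{-Cb}$.*

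*(ii) For all Lagrangian planes $E,E'$ and all $\theta>0$, the set $\{|\lambda|\le b:\angle(A^\lambda E,E')\le\theta\}$ has measure at most $e^{Cb}\theta$.*

*(iii) For fixed $b$ and $H$ there is $K$ such that $\sigma_n(A^\lambda)\ge H$ whenever $K\le\lambda\le2K$ and $h$ is small enough.*

*Proof.* (i) Let $\tilde P$ be the primitive of the whole potential, so that $|\tilde P|\le Cb$. With $y=\pi-\tilde Pu$ the equation becomes

$$\dot u=y+\tilde Pu,\qquad \dot y=-\tilde P(y+\tilde Pu). \tag{3.2}$$

In the variables $(u,y/b)$ its coefficients are $O(b)$. This gives the bound on the propagator, and shows that $(u,y)$ is Lipschitz in time with a constant $\Xi=e^{Cb}$. By Duhamel's formula, $u$ and the time-one propagator are also $e^{Cb}$-Lipschitz functions of $(\tilde P,\tilde P(1))$, with the $L^1$ norm on $\tilde P$.

Integrating the first equation of (3.2) over $[0,1/(4\Xi)]$ gives $|y(0)|\le\frac14+Cb\,\Xi\max|u|$. As $|u(0)|+|y(0)|\ge1$, we get $\max|u|\ge e^{-Cb}$. After enlarging $C$, it follows that $|u|\ge e^{-Cb}$ on an interval of length $e^{-Cb}$. This length is much larger than $h$, which proves (i).

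(ii) For each $\lambda$ in the set, choose a unit vector $v_\lambda\in E$ with $\operatorname{dist}(A^\lambda v_\lambda,E')\le e^{Cb}\theta$. Let $u_\lambda$ be the corresponding solution. Since $\omega(v_\lambda,v_{\lambda'})=0$, Green's identity reads

$$\omega(A^\lambda v_\lambda,A^{\lambda'}v_{\lambda'})=(\lambda'-\lambda)\,h\sum_ku_\lambda(\bar t_k)\cdot S_ku_{\lambda'}(\bar t_k).$$

The left side has modulus at most $e^{Cb}\theta$, because $E'$ is Lagrangian.

Partition the product of $[-b,b]$ and the unit sphere of $E$ into $e^{C'b}$ cells, each of diameter at most $e^{-C''b}$. Suppose $(\lambda,v_\lambda)$ and $(\lambda',v_{\lambda'})$ lie in one cell. For $C''$ large, (i) and the Lipschitz dependence show that the factor multiplying $\lambda'-\lambda$ is at least $e^{-Cb}$. Hence $|\lambda-\lambda'|\le e^{Cb}\theta$. Summing over the cells proves (ii).

(iii) Let $S(t)=S_k$ on the $k$th step, and $\hat P=\tilde P-\lambda\int_0^tS$. For small $h$ we have $|\hat P|\le b+1$. With $y=\pi-\hat Pu$, and for $\beta K>(b+1)^2$,

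$$\frac d{dt}(u\cdot y)=|y|^2+\lambda\,u\cdot Su-|\hat Pu|^2\ge2\sqrt{\beta K-(b+1)^2}\;\,u\cdot y .$$

For unit initial data with $\pi(0)=u(0)$, the function $u\cdot y$ starts at $1/2$. At time one it is at most $(b+2)|(u,\pi)|^2$. Thus $A^\lambda$ expands an $n$-dimensional subspace by a factor that tends to infinity with $K$. ∎

**Many Blocks.** We can now prove the key estimate.

**Theorem 3.3 (Decay of the Green Matrix).** *Suppose the noise is convex. There are events $\Omega_1$, of probability tending to one, on which the Green matrices a.s. exist and have the following property. For each $s\in(0,1)$ there are $\mu,C>0$, independent of $c$ and of the interval $[j_0,j_1]$, such that for small $h$*

$$\mathbb E\big[\|G(i,j)\|^s\,1_{\Omega_1}\big]\le\exp\big(C\Lambda^{2/3}-(\mu-c)|i-j|\big).$$

*Proof.* **Step 1: removing friction.** The substitution $\tilde u=e^{ct/2}u$ turns (2.3) into an equation without friction and with the extra potential $(c^2/4)\,dt$. It preserves $\mathcal V$ and changes $\|G(i,j)\|$ by a factor of at most $Ce^{c|i-j|/2}$. It therefore suffices to prove decay at rate $\mu$ for the new equation, whose propagators are symplectic.

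**Step 2: noise that the trajectory does not see.** Choose a measurable orthogonal matrix $O(q)$ with first row $\nu(q)$. As $Q_k$ is determined by earlier increments, the vectors $\xi_k=h^{-1/2}O(Q_k)B_k$ are independent standard Gaussians. Let $g_k$ be the first coordinate of $\xi_k$. The kick (2.2) does not involve $g_k$. By induction, the whole computed trajectory is a function of the other coordinates.

Put $\lambda_j=\sqrt h\sum_{k\in I_j}g_k$. Let $\mathcal G$ be generated by the other coordinates and by the differences $g_k-\sqrt h\lambda_j$, $k\in I_j$. The $\lambda_j$ are independent standard Gaussians, independent of $\mathcal G$, and

$$V_k=\hat V_k+h\lambda_jS(Q_k),\qquad k\in I_j,$$

where $\hat V_k$ and $Q_k$ are $\mathcal G$-measurable. Given $\mathcal G$, block $j$ is of the form treated in Lemma 3.2, with $\lambda=\lambda_j$.

Let $b_j$ be one plus the supremum of the corresponding $|P|$. The partial sums of $V_k$ in a block are a bounded drift plus a martingale. Its increments are conditionally Gaussian with variance at most $Ch$. Hence $b_j$ has a uniform Gaussian tail, even conditionally on the past at time $j$. We take

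$$\Omega_1=\{b_j\le\Lambda^{2/3}\text{ and }|\lambda_j|\le\Lambda^{2/3}\text{ for all }j<T\}.$$

**Step 3: averaging over one block.** For $s<1$ and $b_j\le b\le\Lambda^{2/3}$, parts (i) and (ii) of Lemma 3.2 give

$$\int_{-b}^b\Big(\frac{\|A_j^{\mp1}\|}{\angle(A_j^{\pm1}E,E')}\Big)^sd\lambda_j\le Ce^{Cb} \tag{3.3}$$

for all Lagrangian planes $E,E'$ that do not depend on $\lambda_j$. For the inverse matrix we used that $\angle(A^{-1}E,E')\ge\angle(E,AE')/(\|A\|\|A^{-1}\|)$. In particular $E_j^-$ and $E_j^+$ are a.s. transverse on $\Omega_1$.

Let $i<j$, and let $\mathfrak m=\min\{|A(j-1,i)v|:v\in E_i^-,\ |v|=1\}$. Then

$$\|G(i,j)\|\le\frac1{\mathfrak m}\cdot\frac{\|A_{j-1}^{-1}\|}{\angle(A_{j-1}E^-_{j-1},E_j^+)} .$$

None of $\mathfrak m$, $E_{j-1}^-$ and $E_j^+$ depends on $\lambda_{j-1}$. By (3.3), averaging the $s$th power of the second factor over $\lambda_{j-1}$ costs $e^{C\Lambda^{2/3}}$. It remains to estimate $\mathfrak m^{-s}$. We may assume $j\ge i+2$, since otherwise $\mathfrak m=1$.

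**Step 4: expansion.** Every symplectic matrix has the form $M=O_1\operatorname{diag}(D,D^{-1})O_2$. Here $O_1,O_2$ are orthogonal and symplectic, and $D\ge I$ is diagonal. Hence there is a Lagrangian plane $N(M)$ such that

$$|Mv|\ge\sigma_n(M)\operatorname{dist}(v,N(M)),\qquad \sigma_n(M)\ge1. \tag{3.4}$$

Fix $b_*$ so that any three consecutive $b_l$ are at most $b_*$ with probability at least $1/2$, conditionally on the past. Group the blocks $i+1,\dots,j-2$ into consecutive triples, leaving out at most two blocks. Call a triple *good* if:

- its three $b_l$ are at most $b_*$;
- its two outer $\lambda_l$ lie in $[-1,1]$;
- its middle $\lambda_l$ lies in $[K,2K]$.

Here $K$ is given by Lemma 3.2(iii), for $b=b_*$ and a number $H$ chosen below.

Call block $i$ and the outer blocks of the good triples *active*. Condition on $\mathcal G$, on the set of good triples, and on all inactive $\lambda_l$. The active $\lambda_l$ remain independent, and those in good triples are standard Gaussians conditioned to $[-1,1]$. We can write

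$$A(j-1,i)=M_r\mathsf a_r\cdots M_0\mathsf a_0,$$

where the $\mathsf a_l$ are the active blocks and the $M_l$ are fixed symplectic matrices, possibly the identity. Let $E_l$ be the image of $E_i^-$ just before $\mathsf a_l$. By (3.4),

$$\mathfrak m\ge\prod_{l=0}^r\sigma_n(M_l)\,\frac{\angle(\mathsf a_lE_l,N(M_l))}{\|\mathsf a_l^{-1}\|}.$$

The plane $E_l$ depends only on the earlier active variables. We integrate these variables from last to first using (3.3). Block $i$, restricted to $b_i,|\lambda_i|\le\Lambda^{2/3}$, costs $e^{C\Lambda^{2/3}}$. Each other active block costs a constant $C_1$ that is independent of $K$. The middle block of each good triple is one of the $M_l$ and contributes a factor at most $H^{-s}$.

Choose $H$ so that $C_1^2H^{-s}\le1/2$. The conditional expectation of $\mathfrak m^{-s}$ on the restricted event is then at most $e^{C\Lambda^{2/3}}2^{-\#}$, where $\#$ is the number of good triples.

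The $\lambda_l$ of a triple are independent of $\mathcal G$ and of the earlier $\lambda$'s. So each triple is good, conditionally on the past, with probability at least a positive constant. Therefore $\mathbb E\,2^{-\#}\le Ce^{-\mu|i-j|}$ for some $\mu>0$.

For $i>j$, apply the same argument to the inverse matrices and the planes $E^+$, noting that $\sigma_n(M^{-1})=\sigma_n(M)$. For $i=j$, apply (3.3) to an adjacent block. ∎

## 4 Shadowing of Computed Trajectories

**Theorem 4.1 (Square-Root Shadowing Law).** *Suppose the noise is convex. For every $\varepsilon\in(0,1]$ there is $c_0>0$ with the following property. Fix $c\in[0,c_0]$, and let $T$ and $\delta$ depend on $h$ in such a way that*

$$T^2\Delta\le h^\varepsilon .$$

*With probability tending to one as $h\to0$, there is an exact trajectory $X$ whose position equals $q^h$ at times $0$ and $T$, and which satisfies*

$$\max_{t_k\le T}|X(t_k)-x(t_k)|\le h^{-\varepsilon/4}\,T\Delta\le\sqrt\Delta .$$

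*Proof.* The hypothesis implies $T\le h^{-1/2}$ and $T\delta\le1$. Apply Theorem 3.3 on $[0,T]$ with $1/s=1+\varepsilon/4$, and put $c_0=\min(1,\mu/2)$. By Markov's inequality, with probability tending to one,

$$M:=\max_i\sum_j\|G(i,j)\|\le\Big(\sum_{i,j}\|G(i,j)\|^s\Big)^{1/s}\le(TR)^{1/s}\lesssim h^{-\varepsilon/8}\,T .$$

We work on the intersection of this event with $\Omega_0$.

The points $x_j+w_j$ lie on an exact trajectory precisely when

$$w_{j+1}-A_jw_j=e_j+N_j(w_j),\qquad N_j(w)=\Phi_j(x_j+w)-\Phi_j(x_j)-A_jw .$$

It is therefore enough to find a fixed point of the map

$$w\mapsto\Big(\sum_{j=0}^{T-1}G(i,j+1)\big(e_j+N_j(w_j)\big)\Big)_{0\le i\le T}.$$

Consider the ball $\max_j|w_j|\le\rho:=2MR\Delta$, and note that $\rho\to0$. By Lemma 2.3, the map sends $0$ to a point of norm at most $\rho/2$. Its Lipschitz constant on the ball is at most

$$MR(\Delta+\rho)\lesssim h^{-\varepsilon/4}T^2\Delta\le h^{3\varepsilon/4}.$$

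For small $h$ it is a contraction of the ball and has a fixed point. This fixed point satisfies $w_0,w_T\in\mathcal V$, which gives the endpoint conditions. At intermediate grid times, Lemma 2.3 bounds the distance by $R\rho+R\Delta\lesssim h^{-\varepsilon/8}T\Delta$. This proves the first inequality, and the second follows from $T\sqrt\Delta\le h^{\varepsilon/2}$. ∎

For $c=\delta=0$ the theorem is a statement about the variational principle itself. The computed critical point of the discrete action lies near a critical point of the continuous action with the same endpoints, over a time polynomial in $1/h$.

## 5 Breakdown of Shadowing

In this section the noise is free and $c=\delta=0$. Define the **shadowing distance**

$$d_h(T)=\inf_{y\in\mathbb R^{2n}}\ \max_{t_k\le T}|\varphi_{t_k,0}(y)-x(t_k)| .$$

**Theorem 5.1 (Sharp Shadowing Time).** *Let $T=\lfloor h^{-\alpha}\rfloor$ and $\varepsilon>0$. With probability tending to one as $h\to0$:*

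*(i) if $0<\alpha<2/5$, then $h^{1-3\alpha/2+\varepsilon}\le d_h(T)\le h^{1-3\alpha/2-\varepsilon}$;*

*(ii) if $\alpha>2/5$, then $d_h(T)\ge h^\varepsilon$.*

The upper bound in (i) is Theorem 4.1. As $d_h$ increases with $T$, we may assume $\alpha\le1/2$ for the lower bounds. We first construct a near tangency of Lagrangian planes, then show that such tangencies occur often enough, and finally show that they obstruct shadowing.

**Near Tangencies.** Say that a symplectic matrix $A^*$ is a **simple tangency** for $(E^-,E^+)$ if there is a unit vector $\psi_0\in E^-$ such that

$$A^*\psi_0\in E^+,\qquad \operatorname{dist}(v,\mathbb R\psi_0)\le C_n\operatorname{dist}(A^*v,E^+)\quad\text{for all }v\in E^-. \tag{5.1}$$

Here $C_n$ is a sufficiently large constant depending only on $n$.

**Lemma 5.2 (Probability of a Near Tangency).** *On one block, let the $V_k$ be independent Gaussian symmetric matrices with covariances between $C^{-1}h$ and $Ch$ times the identity. Suppose that the partial sums of $\mathbb EV_k$, as a function on the grid, have $\frac13$-Hölder norm at most $b$. Let $E^-,E^+$ be Lagrangian planes and $0<\eta\le1/10$. For small $h$, the propagator across the block is within $C_n\eta$ of a simple tangency with probability at least $\eta/C(b)$.*

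*Proof.* Let $\mathsf F_t(u,\pi)=(u+t\pi,\pi)$. If $\binom XY$ is an orthonormal frame of a Lagrangian plane, then $X+iY$ is unitary. So the polynomial $\det(X+tY)$ has bounded coefficients and has modulus one at $t=i$. Apply this to both planes. By compactness there is $t_*\in[\frac13,\frac23]$ at which $\mathsf F_{t_*}E^-$ and $\mathsf F_{t_*-1}E^+$ are graphs $\pi=M_\mp u$, with symmetric slopes bounded in terms of $n$.

The matrices $Y_-=\mathsf F_{-t_*}\binom I{M_-}$ and $Y_+=\mathsf F_{1-t_*}\binom I{M_+}$ are uniformly well-conditioned bases of $E^-$ and $E^+$. For a propagator $A$, let $\mathsf D$ be the $n\times n$ matrix of the bilinear form $(a,a')\mapsto\omega(Y_+a,AY_-a')$. If the potential is a single kick

$$\Theta_\lambda=M_+-M_-+\operatorname{diag}(\lambda,1,\dots,1)$$

at time $t_*$, then $\mathsf D=\operatorname{diag}(\lambda,1,\dots,1)$.

Let $\vartheta$ be the ramp that rises linearly from $0$ at $t_*$ to $1$ at $t_*+\tau$. Put

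$$\mathsf d_k=(\vartheta(t_{k+1})-\vartheta(t_k))\operatorname{diag}(1,0,\dots,0).$$

Let $\mathcal S$ be the set of sequences $V$ whose primitive is uniformly within $\tau$ of $\vartheta\Theta_0$. Use the Lipschitz dependence in (3.2) to fix a small $\tau$, depending only on $n$, with the following property. For $V\in\mathcal S$, $|\lambda|\le\frac12$ and small $h$, the potential $V+\lambda\mathsf d$ satisfies

$$\|\mathsf D(\lambda)-\operatorname{diag}(\lambda,1,\dots,1)\|\le\tfrac1{10}.$$

The determinant of $\mathsf D(\lambda)$ changes sign between $\lambda=-\frac12$ and $\lambda=\frac12$. It vanishes at some $\lambda^*$, and necessarily $|\lambda^*|\le\frac1{10}$. The other singular values of $\mathsf D(\lambda^*)$ are at least $\frac9{10}$. A vector that is $\omega$-orthogonal to $E^+$ belongs to $E^+$, so the propagator at $\lambda^*$ satisfies (5.1). For $|\lambda-\lambda^*|\le\eta$, the propagator at $\lambda$ is within $C_n\eta$ of it.

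Next, $\mathbb P(V\in\mathcal S)\ge1/C(b)$. Indeed, $\vartheta\Theta_0$ minus the mean primitive is within $\tau/4$ of a piecewise linear path of slope at most $C(b)$. The increments of this path have Cameron–Martin norm at most $C(b)$. By Anderson's inequality and comparison with Brownian motion, the centered partial sums stay below $\tau/4$ with probability bounded below. The claim follows from the Gaussian shift inequality $\mathbb P(Z\in\mathcal K+z)\ge e^{-\|z\|_{CM}^2/2}\,\mathbb P(Z\in\mathcal K)$, valid for centered $Z$ and symmetric $\mathcal K$.

Finally, write $V=V'+g\,\mathsf d$ with $g$ a centered real Gaussian independent of $V'$. Its variance is $\|\mathsf d\|_{CM}^{-2}$, which is bounded above and below. With probability at least $1/C(b)$, the sequence $V'$ is such that $V'+g_0\mathsf d\in\mathcal S$ for some $|g_0|\le C(b)$. Given such a $V'$, the event $|g-g_0-\lambda^*|\le\eta$ has probability at least $\eta/C(b)$. ∎

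**Glitches.** Put $\ell=\lceil\Lambda^2\rceil$ and $L=\lceil\Lambda^3\rceil$. Cut $[0,T]$ into consecutive *windows* of length $2L+1$, discarding the remainder. In each window, shift the indices so that it becomes $[-L,L+1]$.

Let $G^-$ and $G^+$ be the Green matrices of the sides $[-L,0]$ and $[1,L+1]$. Let $E^-$ be the plane $E_0^-$ of the left side, and $E^+$ the plane $E_1^+$ of the right side. The sides are **regular** if

$$\|G^\pm(i,j)\|\le R\ \text{ for all }i,j,\qquad \|G^\pm(i,j)\|\le h^{10}\ \text{ for }|i-j|\ge\ell, \tag{5.2}$$

and the partial sums of the $V_k$ on block $-1$ are at most $\Lambda^{2/3}$. By Theorem 3.3 with $s=1/2$ and Markov's inequality, the sides are regular with probability $1-o(1)$, uniformly over windows.

Suppose that $A_0$ is within $C_n\eta$ of a simple tangency $A_0^*$ for $(E^-,E^+)$. We choose $A_0^*$ and $\psi_0$ measurably in terms of the $V_k$ of the window. Put $A_j^*=A_j$ for $j\ne0$, and extend $\psi_0$ by $\psi_{j+1}=A_j^*\psi_j$. Define

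$$\mathcal E=\sum_{|j|\le2\ell}\omega(\psi_{j+1},e_j^*),\qquad \kappa=\frac12\sum_{|j|\le2\ell}\omega\big(\psi_{j+1},D^2\Psi_j(x_j)[\psi_j,\psi_j]\big).$$

The window is an **$\eta$-glitch** if its sides are regular, $A_0$ is within $C_n\eta$ of a simple tangency, and

$$\mathcal E\kappa>0,\qquad|\mathcal E|\ge\Delta/R^2,\qquad|\kappa|\ge1/R. \tag{5.3}$$

**Lemma 5.3 (Existence of Glitches).** *If $\eta\to0$ and $\eta T/L\to\infty$, then with probability tending to one some window is an $\eta$-glitch.*

*Proof.* Let $\mathcal N_r(q)\subset\mathbb R^m$ be the space of vectors $\xi$ for which the first $r$ derivatives of $\xi\cdot\gamma$ vanish at $q$. Use measurable orthonormal frames adapted to

$$\mathbb R^m=\mathcal N_1^\perp\oplus(\mathcal N_1\ominus\mathcal N_2)\oplus\mathcal N_2$$

at the point $Q_k$. As in Step 2 of Theorem 3.3, this splits $h^{-1/2}B_k$ into independent standard Gaussian vectors $\xi_k^{(1)},\xi_k^{(2)},\xi_k^{(3)}$.

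The trajectory is measurable with respect to the $\sigma$-field $\mathcal G_1$ generated by the $\xi_k^{(1)}$. Given $\mathcal G_1$, the matrix $V_k$ is an affine function of $\xi_k^{(2)}$. By freeness its covariance lies between $C^{-1}h$ and $Ch$. Given $\mathcal G_1$, the glitch events of different windows depend on disjoint sets of the variables $\xi_k^{(2)},\xi_k^{(3)},\zeta_k$, so they are independent.

Call a window *admissible* if the following $\mathcal G_1$-measurable conditions hold:

1. Its sides are regular with conditional probability at least $1/2$.
2. $|p^h(t_k)|\ge\sqrt T/R$ for all $k\in I_{-1}$.
3. On block $0$, the partial sums of $\mathbb E[V_k|\mathcal G_1]$ have $\frac13$-Hölder norm at most $b$.

The expected fraction of windows violating condition 1 is $o(1)$. By Lemma 2.4, the expected fraction violating condition 2 is $O(L/R)=o(1)$. The sums in condition 3 are a martingale plus a bounded drift, so Kolmogorov's criterion bounds the probability of a violation by $C/b$. Hence at least half of the windows are admissible with probability at least $1-C/b-o(1)$.

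Fix an admissible window. Given $\mathcal G_1$, block $0$ is independent of the sides. By Lemma 5.2, regular sides and a near tangency occur together with conditional probability at least $\eta/C(b)$. Assume that they do, and condition also on all the $\xi_k^{(2)}$. This fixes $\psi$.

For $k\in I_{-1}$, let $u_k$ be the position component of $A(\bar t_k,0)\psi_0$. Lemma 3.2(i) and Jensen's inequality give

$$h\sum_{k\in I_{-1}}|u_k|^2\ge e^{-C\Lambda^{2/3}},\qquad h\sum_{k\in I_{-1}}|u_k|^6\ge e^{-C\Lambda^{2/3}}.$$

Since the propagators preserve $\omega$, the contributions of step $k\in I_{-1}$ to $\mathcal E$ and $\kappa$ are, respectively,

$$D^2(\zeta_k\cdot\gamma)(Q_k)[u_k,p^h(t_k)],\qquad \tfrac12D^3(B_k\cdot\gamma-hU)(Q_k)[u_k,u_k,u_k].$$

The full sum $\mathcal E$ is linear in the $\zeta_k$, and $\kappa$ is affine in the $\xi_k^{(3)}$. They are therefore independent Gaussians, and $\mathcal E$ is centered. Freeness and condition 2 give

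$$\operatorname{Var}\mathcal E\ge C^{-1}h^3\sum_{k\in I_{-1}}|u_k|^2|p^h(t_k)|^2\ge\frac{\Delta^2}{R^3},\qquad \operatorname{Var}\kappa\ge C^{-1}h\sum_{k\in I_{-1}}|u_k|^6\ge\frac1R .$$

Thus (5.3) holds with conditional probability at least $1/4$.

If half of the windows are admissible, the conditional probability that none is a glitch is at most $\exp(-\eta T/(C(b)L))$. Let $h\to0$ and then $b\to\infty$. ∎

*Proof of Theorem 5.1.* Work on $\Omega_0$, in a window that is an $\eta$-glitch. The value of $\eta\ge\Delta$ will be chosen separately for (i) and (ii). Suppose that an exact trajectory passes through points $x_j+w_j$, with $|w_j|\le\rho\le1$ throughout the window.

Put $z_{j+1}=w_{j+1}-A_j^*w_j$. Taylor's formula and Lemma 2.3 give

$$\Big|z_{j+1}-e_j^*-\tfrac12D^2\Psi_j(x_j)[w_j,w_j]\Big|\lesssim h+\eta|w_j|+|w_j|^3. \tag{5.4}$$

They also give $|e_j^*|\lesssim\Delta$ and $\|D^2\Psi_j(x_j)\|\lesssim1$.

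We have $\psi_i=-G^-(i,0)\psi_0$ for $i<0$ and $\psi_i=G^+(i,1)\psi_1$ for $i\ge1$. By (5.2), $|\psi_i|\lesssim1$ everywhere, and $|\psi_i|\lesssim h^{10}$ for $|i|\ge2\ell$. Each $A_j^*$ is symplectic, so the following sum telescopes:

$$\Big|\sum_{|j|\le2\ell}\omega(\psi_{j+1},z_{j+1})\Big|=\big|\omega(\psi_{2\ell+1},w_{2\ell+1})-\omega(\psi_{-2\ell},w_{-2\ell})\big|\lesssim h^{10}. \tag{5.5}$$

**Part (i).** Take $0<\varepsilon<\alpha/2$, $\eta=h^{-\varepsilon}/T$ and $\rho=h^{2\varepsilon}T\Delta$. Lemma 5.3 applies. Since $T^2\Delta\le1$, (5.4) and (5.5) give

$$|\mathcal E|\lesssim h+\eta\rho+\rho^2\lesssim h^\varepsilon\Delta .$$

This contradicts (5.3) for small $h$. Hence $d_h(T)\ge h^{2\varepsilon}T\Delta$. As $\varepsilon$ can be taken arbitrarily small, this is the lower bound in (i).

**Part (ii).** It suffices to consider $0<\varepsilon<5\alpha/4-1/2$. Take $\rho=h^\varepsilon$ and $\eta=\rho\sqrt\Delta$. Then $\eta T/L\to\infty$, so Lemma 5.3 applies. Moreover $\Delta\le\eta\le\rho$ and $h\le\rho\Delta$ for small $h$.

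We first show that $w$ is nearly a multiple of $\psi$ near the center of the window. Let $Z_r=\max_{|j|\le r}|z_{j+1}|$. Let $v^-=\Pi_0^-w_0\in E^-$ and $v^+=\Pi_1^+w_1\in E^+$, with the projections of the left and right sides respectively. For $r\le L-2\ell$, formula (3.1) and the bounds (5.2) give

$$\max_{-r\le i\le0}|w_i-A(i,0)v^-|+\max_{1\le i\le r+1}|w_i-A(i,1)v^+|\lesssim Z_{r+\ell}+h^{10}.$$

Take $r=0$ and use $w_1=A_0^*w_0+z_1$. This gives $|A_0^*v^--v^+|\lesssim Z_\ell+h^{10}$. By (5.1), the number $a=v^-\cdot\psi_0$ satisfies $|a|\lesssim\rho$ and

$$|v^--a\psi_0|+|v^+-a\psi_1|\lesssim Z_\ell+h^{10}.$$

These two differences lie in $E^-$ and $E^+$, so (5.2) controls their propagation along the sides. Consequently

$$m_r:=\max_{-r\le i\le r+1}|w_i-a\psi_i|\lesssim Z_{r+\ell}+h^{10}.$$

On the other hand, $m_r\lesssim\rho$ and $\eta|a|\le\rho(\Delta+a^2)$. So (5.4) gives $Z_r\lesssim\Delta+a^2+\rho\,m_r$. For small $h$ the two estimates combine to

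$$m_r\le R^C(\Delta+a^2)+\rho^{1/2}\,m_{r+\ell}.$$

Since $L/\ell\to\infty$, we may iterate this $\lceil2/\varepsilon\rceil$ times. The result is $m:=m_{2\ell}\lesssim\Delta+a^2$.

Now insert $w_j=a\psi_j+O(m)$ into (5.4) and (5.5):

$$|\mathcal E+\kappa a^2|\lesssim h+\eta(|a|+m)+|a|m+m^2+|a|^3\lesssim\rho\,(\Delta+a^2).$$

By (5.3), $\mathcal E$ and $\kappa$ have the same sign, and the left side is at least $R^{-2}(\Delta+a^2)$. Since $\rho=h^\varepsilon$ and $R=h^{-o(1)}$, this is impossible for small $h$. ∎

## 6 Langevin-type Equations for Coupled Rotors

**Independently Torqued Rotors.** Let $q_1,\dots,q_n$ be the angles of $n$ rotors interacting through any smooth periodic potential $U$. Suppose each rotor carries a dipole in its own planar white-noise field. This corresponds to

$$\gamma(q)=a\,(\cos q_i,\ \sin q_i)_{i=1}^n,\qquad a>0 .$$

The noise is convex, with $\nu=-\gamma/|\gamma|$ and $S=(a/\sqrt n)I$. Moreover $D\gamma^TD\gamma=a^2I$. By Lévy's theorem, for $c>0$ the solution of (2.1) has the law of standard Langevin dynamics at the uniform temperature $a^2/(2c)$.

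Take $\delta=0$ in Theorem 4.1. Without friction, the SVI is shadowed up to time $h^{-\alpha}$ for every $\alpha<2/5$. For every $\alpha<1/2$ and every sufficiently small fixed $c>0$, it is shadowed within $\sqrt h$ up to time $h^{-\alpha}$.

**Rotors in a Random Potential.** Let $\gamma$ have the components $a\cos(k\cdot q)$ and $a\sin(k\cdot q)$, where $k\in\mathbb Z_{\ge0}^n$ and $1\le k_1+\dots+k_n\le3$. This noise is free.

To see this, suppose that a real constant-coefficient operator $\mathcal P(\partial)$, of order at most three and without constant term, annihilates every component of $\gamma$ at some point. The polynomial $k\mapsto\mathcal P(ik)$ then vanishes on $\{k\in\mathbb Z^n_{\ge0}:\sum k_i\le3\}$. This set determines cubic polynomials, so $\mathcal P=0$. Periodicity gives the uniform bound on the right inverse.

Theorem 5.1 therefore applies for every $n$, every $U$ and every $a>0$. Without friction, the computed trajectories of this system are shadowed up to time $h^{-2/5+o(1)}$ and no longer.
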